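\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\Aff}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Mbar}{\overline{\mathbb M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathcal A}
\newcommand{\sR}{\mathcal R}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Span}[1]{\left<#1\right>}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}}
\newenvironment{pf}{\paragraph{Proof}}{{\hfill Q.E.D.}\par\medskip}
\newcommand{\step}[1]{\paragraph{\sc Step #1}}
\numberwithin{equation}{section}

\begin{document}

\title{Diptych varieties from their two ends}
\author{Claude}
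\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diptych varieties of Brown and Reid are affine 6-folds having two
prescribed toric 4-folds as regular sections. We give a short elementary
proof of their existence, for all values of the discrete invariants. The
coordinate ring is the intersection of a rank~2 cluster algebra with two
regular local rings, and we write down generators and a basis for it.
\end{abstract}

Two toric 4-folds $V_{AB}$ and $V_{LM}$ that smooth opposite ends of the
same reducible surface form a {\em diptych}. The main theorem of Brown and
Reid \cite{BR1} says that they are sections of a single affine 6-fold
$V_{ABLM}$, intended as a key variety for Mori flips of Type~A. Apart from
some initial cases, a diptych depends on three numbers $d,e,k$. The proof in
\cite{BR1}, by serial unprojection, covers $d,e\ge2$ with $de>4$. The cases
$de\le4$ occupy \cite{BR2}, and the rest are deferred to a third part.

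This paper treats all $d,e,k$ by one argument. We first invert $A,B,L,M$,
when the ring we want becomes a rank~2 cluster algebra, and find an explicit
basis. Expansion at one end of the diptych shows that the multiplication
table of this basis has no poles in $L,M$. Expansion at the other end shows
that it has none in $A,B$. The idea of replacing unprojection by cluster
algebras is due to Ducat \cite{D}; Section~\ref{s!fin} discusses this and
other sources. We assume no result from \cite{BR1} or from cluster theory.

\tableofcontents

\section{Introduction}

We state the theorem and show the construction in one example. Lattices of
monomials are written multiplicatively, and $\Span{m_1,\dots,m_n}$ is the
real cone spanned by the $m_i$.

\subsection{The main result and plan of the paper}

Let $r,s\ge1$ and $a,b,g,h\ge0$ be integers with $ab=gh=rs-1$. A
{\em diptych} is given by a lattice $\M\cong\Z^4$ with two bases
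$A,B,\xi,\eta$ and $L,M,x,y$ related by
\begin{align}
x&=(A/\eta)^r\xi^a, & y&=(B/\xi)^s\eta^b, \label{eq!AB}\\
\xi&=(L/y)^rx^g, & \eta&=(M/x)^sy^h. \label{eq!LM}
\end{align}
Write $\T$ for the torus with character lattice $\M$. The two {\em panels}
are the toric varieties $V_{AB}=\Spec\C[\sigma_{AB}\cap\M]$ and
$V_{LM}=\Spec\C[\sigma_{LM}\cap\M]$, where
\[
\sigma_{AB}=\Span{A,B,x,y,\xi,\eta} \quad\hbox{and}\quad
\sigma_{LM}=\Span{L,M,x,y,\xi,\eta}.
\]
Let $\Sigma\subset\M$ be the set of monomials in the four plane cones
\[
\Span{x,y}\ \hbox{(bottom)},\quad \Span{x,\xi}\ \hbox{(left)},\quad
\Span{\xi,\eta}\ \hbox{(top)},\quad \Span{y,\eta}\ \hbox{(right)}.
\]
The {\em tent} $T$ is the corresponding cycle of four toric surfaces. Its
coordinate ring has basis $\Sigma$, and the product of two monomials is zero
unless they lie in a common cone. It is the section $A=B=0$ of $V_{AB}$ and
the section $L=M=0$ of $V_{LM}$. This is the setting of \cite{BR1}, 2.3 and
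3.1, where $x,y$ are called $x_0,y_0$; see also Remark~\ref{r!all}.

\begin{theorem} \label{th!main}
For every diptych there is an irreducible affine $6$-fold $V_{ABLM}$ with a
$\T$-action and a regular sequence of eigenfunctions $A,B,L,M$ such that
\[
(L=M=0)=V_{AB},\quad (A=B=0)=V_{LM},\quad (A=B=L=M=0)=T.
\]
These identifications are equivariant, and respect the inclusions of $T$ in
the panels. Moreover, $\C[V_{ABLM}]$ is Gorenstein, and is a free module
over the polynomial ring $R=\C[A,B,L,M]$.
\end{theorem}

Section~\ref{s!tor} collects elementary facts on the panels, and disposes of
the initial case $r=s=1$. Section~\ref{s!sides} finds monomial relations on
the left and right sides of $T$. Section~\ref{s!pf} adds one term to each of
these relations and proves the theorem.

\subsection{An example} \label{ss!ex}

Take $r=3$, $s=15$, $a=g=11$ and $b=h=4$. This has $d=5$, $e=1$, $k=4$, so is
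one of the cases deferred in \cite{BR1}. Starting from indeterminates
$A,B,L,M,X_0,X_1$, define rational functions $X_2,X_3,X_4$ by
\begin{gather*}
X_0X_2=X_1+AB^4M,\qquad X_1X_3=X_2^5+AB^5LM^5,\\
X_2X_4=X_3+BLM^4,
\end{gather*}
and then $Y_0,\dots,Y_6$ by
\begin{align*}
X_1Y_j&=A^{4-j}B^{15-4j}X_2^j+LM^jX_0^{5-j} &&\hbox{for $j=0,1,2,3$,}\\
X_3Y_{6-j}&=AB^jX_4^{5-j}+L^{4-j}M^{15-4j}X_2^j &&\hbox{for $j=0,1,2$.}
\end{align*}
These functions generate $\C[V_{ABLM}]$ over $R$.

If we write them in terms of $X_0,X_1$ and set $L=M=0$, they become the
monomials along the two sides of $T$ in $V_{AB}$. If we write them in terms
of $X_3,X_4$ and set $A=B=0$, they become the same monomials in $V_{LM}$.

The other point to notice is that the $Y_j$ are polynomials in the $X_i$
once $ABLM$ is inverted. For instance, $X_2$ is then a unit modulo $X_1$, and
\[
X_2^2\,(AB^3X_2^3+LM^3X_0^2)\equiv-AB^3\cdot AB^5LM^5+LM^3(AB^4M)^2=0,
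\]
so the division defining $Y_3$ is exact. The proof rests on these two
observations, and never needs the remaining equations of the variety.

\section{The toric panels} \label{s!tor}

The definition of a diptych has two symmetries, that we use to halve the work:
\begin{align*}
\hbox{left-right:}\quad &(x,\xi,A,L,r,a,g)\leftrightarrow(y,\eta,B,M,s,b,h),\\
\hbox{top-bottom:}\quad &(x,y,A,B,a,b)\leftrightarrow(\xi,\eta,L,M,g,h).
\end{align*}

\subsection{The tent as a plane fan}

Solving \eqref{eq!AB} for $\xi,\eta$ gives
\begin{equation} \label{eq!inv}
\xi=(A^bB^s/y)^rx^{-b} \quad\hbox{and}\quad \eta=(A^rB^a/x)^sy^{-a}.
\end{equation}
Let $\Mbar$ be the quotient of $\M$ by the subgroup generated by $A,B$,
written additively. The {\em class} of a monomial $m$ is its image
$\bar m\in\Mbar$. By \eqref{eq!inv} there are coordinates $(p,q)$ on
$\Mbar=\Z^2$ in which
\begin{equation} \label{eq!fan}
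\bar x=(1,0),\quad \bar\xi=(-b,r),\quad \bar\eta=(-s,a),\quad \bar y=(0,-1).
\end{equation}
These vectors go once anticlockwise around the origin, with successive
determinants $r,1,s,1$, so they define a complete fan.

The lattice $\Lambda_x$ of monomials in the plane of $\Span{x,\xi}$ has basis
$\xi,A/\eta$, and also $x,L/y$. The lattice $\Lambda_y$ of $\Span{y,\eta}$
has basis $\eta,B/\xi$. Hence $\M=\Lambda_x\oplus\Lambda_y$. The top and
bottom cones are basic, and the lattice of each of the four cones maps
isomorphically to $\Mbar$.

\begin{lem} \label{l!free}
Every monomial of\/ $\M$ is uniquely of the form $A^\alpha B^\beta m$ with
$m\in\Sigma$ and $\alpha,\beta\in\Z$. It lies in $\sigma_{AB}$ if and only if
$\alpha,\beta\ge0$. Thus $\Sigma$ is a basis of\/ $\C[V_{AB}]$ over
$\C[A,B]$. The section $A=B=0$ is $T$. The same holds with $L,M$ in place of
$A,B$.
\end{lem}

\begin{pf}
The fan \eqref{eq!fan} gives the first statement, and extends $\alpha,\beta$
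to piecewise linear functions on $\M_\R$. The relations across its four
walls are
\[
x\eta^r=A^r\xi^a,\quad y\xi^s=B^s\eta^b,\quad
\xi y^r=(A^bB^s)^rx^{-b},\quad \eta x^s=(A^rB^a)^sy^{-a}.
\]
In each, the exponents of $A,B$ are $\ge0$ and not both zero. So $\alpha$ and
$\beta$ are concave across every wall, and $\alpha+\beta$ is strictly concave.
The set $\{\alpha,\beta\ge0\}$ is therefore a convex cone. It lies in
$\sigma_{AB}$ and contains its six generators, so equals it. By strict
concavity, the product of two elements of $\Sigma$ with no common cone is
divisible by $A$ or $B$, so the section is $T$.
\end{pf}

\begin{remark} \label{r!all}
Nothing is lost by defining panels through formulas. Suppose that a regular
sequence of monomials $A,B$ cuts out a tent in an affine toric 4-fold, and
smooths its top axes by tag equations as in \cite{BR1}. The tag equations say
that $\xi,A/\eta$ and $\eta,B/\xi$ are bases for the two sides, giving
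\eqref{eq!AB} with $r,s\ge1$ and $a,b\in\Z$. By regularity, each monomial of
the 4-fold is uniquely $A^\alpha B^\beta m$ with $m\in\Sigma$ and
$\alpha,\beta\ge0$. So the four cones embed in $\Mbar_\R$ as a complete fan,
and the image of $\Sigma$, being closed under addition, is all of $\Mbar$.
Hence $rs-ab=\det(\bar y,\bar x)=1$. If $a$ or $b$ were negative, both would
be $\le0$. Then $A$ and $B$ would both vanish on the divisor $\xi=0$ by
\eqref{eq!AB}, contradicting regularity.
\end{remark}

\subsection{The initial case}

Suppose that $r=s=1$. Then $ab=0$, and by left-right symmetry we may take
$b=0$. Define $V_{ABLM}\subset\Aff^8$ by the $\T$-homogeneous equations
\[
x\eta=A\xi^a+My^h,\qquad \xi y=B+Lx^g.
\]
Eliminating $B$ leaves an irreducible hypersurface in $\Aff^7$, which is
Gorenstein. In the lexicographic order $\eta>y>x>\xi$, the leading terms
$x\eta$ and $\xi y$ are monic and coprime. So the monomials divisible by
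neither form an $R$-basis of the coordinate ring, and these are the elements
of $\Sigma$. The two sections are the panels by Lemma~\ref{l!free}. This
proves Theorem~\ref{th!main} when $r=s=1$.

{\bf From now on $rs>1$, so that $a,b,g,h\ge1$.}

\subsection{The numbers $d$ and $e$}

Set
\[
d=\frac{b+g}r,\quad e=\frac{a+h}s,\quad d'=\frac{a+h}r,\quad e'=\frac{b+g}s,
\qquad\hbox{so that $de=d'e'$.}
\]
Comparing \eqref{eq!LM} with \eqref{eq!inv} gives $(A^bB^s/L)^r=x^{b+g}$.
Since $x$ is primitive, $d$ is an integer. By the symmetries, $d,e,d',e'$ are
all positive integers, and
\begin{equation} \label{eq!cor}
Lx^d=A^bB^s,\quad My^e=A^rB^a,\quad A\xi^{d'}=L^hM^s,\quad B\eta^{e'}=L^rM^g.
\end{equation}
In particular
\begin{equation} \label{eq!LMbar}
\bar L=(-d,0) \quad\hbox{and}\quad \bar M=(0,e),
\end{equation}
so $A,B,L,M$ are independent in $\M$.

\section{The two sides of the tent} \label{s!sides}

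\subsection{The left side}

Put $d_i=d$ for $i$ even and $d_i=e$ for $i$ odd. Define $x_i\in\Lambda_x$
for all $i\in\Z$ by
\begin{equation} \label{eq!tag}
x_{-1}=y/L,\qquad x_0=x,\qquad x_{i-1}x_{i+1}=x_i^{d_i},
\end{equation}
and write $v_i$ for the class of $x_i$. By \eqref{eq!cor}, $x_1=A^bB^s/y$.
Thus $v_0=(1,0)$, $v_1=(0,1)$, and $\det(v_i,v_{i+1})=1$ for all $i$. The
next result takes the place of the classification in \cite{BR1}, Section~3.

\begin{prop} \label{p!left}
After applying the left-right symmetry if necessary, there is a $k\ge1$ such
that
\[
x_k=\xi,\quad x_{k+1}=\eta/A,\quad d_k=d',\quad d_{k+1}=e',
\]
and $x_0,\dots,x_k$, in this order, subdivide $\Span{x,\xi}$ into basic cones.
\end{prop}

\begin{pf}
The quadratic form $\varphi(p,q)=ep^2+de\,pq+dq^2$ on $\Mbar$ satisfies
\begin{align}
\varphi(pv_i+qv_{i+1})&=d_{i+1}p^2+de\,pq+d_iq^2, \label{eq!q1}\\
\varphi(p\bar\xi+q\bar\eta)&=e'p^2+de\,pq+d'q^2. \label{eq!q2}
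\end{align}
Indeed, \eqref{eq!q1} holds for $i=0$, and substituting
$v_{i+2}=d_{i+1}v_{i+1}-v_i$ shows that the cases $i$ and $i+1$ are
equivalent. For \eqref{eq!q2}, use $dr=b+g$, $es=a+h$ and $ab=gh=rs-1$ to get
\begin{align*}
\varphi(\bar\xi)&=dr^2-ebg=\bigl((b+g)rs-(a+h)bg\bigr)/s=e',\\
\varphi(\bar\eta)&=es^2-dah=\bigl((a+h)rs-(b+g)ah\bigr)/r=d'.
\end{align*}
The coefficient of $pq$ is $2(ebs+dra)-de(ab+rs)$. This equals $de$, because
$ebs+dra=(a+h)(b+g)=ders$.

So in each of the basic cones $\Span{v_i,v_{i+1}}$ and
$\Span{\bar\xi,\bar\eta}$, we have $\varphi\le de$ at the two generators, and
$\varphi>de$ at every interior lattice point. No generator of one of these
cones can thus be interior to another. Hence {\em two of them coincide as
soon as their interiors meet}.

Let $\zeta=\bar\xi+\bar\eta$ and $n_i=\det(v_i,\zeta)$. Then
$\zeta=-n_{i+1}v_i+n_iv_{i+1}$ and $n_{i-1}+n_{i+1}=d_in_i$, so \eqref{eq!q1}
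gives
\[
0<\varphi(\zeta)=d_in_i^2-d_{i+1}n_{i-1}n_{i+1}.
\]
If all the $n_i$ were positive, the positive integers $\nu_i=d_in_i^2$ would
satisfy $\nu_i^2>\nu_{i-1}\nu_{i+1}$ for every $i\in\Z$. This fails where
$\nu_i$ is least. So some $n_i\le0$, whereas $n_0=r+a$ and $n_1=b+s$ are
positive.

The left-right symmetry replaces $v_i$ by $-v_{1-i}$ and reverses the
orientation of $\Mbar$, so it replaces $n_i$ by $n_{1-i}$. We may therefore
assume that $n_0,\dots,n_k>0\ge n_{k+1}$ for some $k\ge1$. Then
$\zeta\in\Span{v_k,v_{k+1}}$, so this cone is $\Span{\bar\xi,\bar\eta}$.
Comparing orientations gives $v_k=\bar\xi$ and $v_{k+1}=\bar\eta$. The values
of $x_k,x_{k+1}$ follow from $\Lambda_x\cong\Mbar$, and those of $d_k,d_{k+1}$
from (\ref{eq!q1}--\ref{eq!q2}). Finally, $v_0,\dots,v_k$ turn anticlockwise
within the half-plane $\det(\,\cdot\,,\zeta)>0$, so they subdivide
$\Span{v_0,v_k}$.
\end{pf}

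We fix this choice of left and right. The top-bottom symmetry remains
available: by the proposition, it takes $x_i$ to $x_{k-i}$.

\begin{cor} \label{c!c}
For every $i\in\Z$, the element $c_i=x_i^{d_i}$ of\/ $\M$ is a Laurent
monomial in $A,B,L,M$. For $1\le i\le k$, its exponents of $L,M$ are $\ge0$
and not both zero. For $0\le i\le k-1$, the same holds for its exponents of
$A,B$.
\end{cor}

\begin{pf}
By \eqref{eq!cor}, $c_0=A^bB^s/L$ and $c_{-1}=A^rB^a/(L^eM)$. The recurrence
$c_{i-1}c_{i+1}=c_i^{d_{i+1}}$ gives the first statement. For $1\le i\le k$,
the vector $v_i$ lies between $(0,1)$ and $(-b,r)$, so in the quadrant
$p\le0\le q$. Now use \eqref{eq!LMbar}, and top-bottom symmetry.
\end{pf}

\subsection{The right side}

We will need the monomial
\begin{equation} \label{eq!z}
z=L^eMx_{-2}=My^e/x=A^rB^a/x.
\end{equation}
Its class is $(-1,0)$. It lies in $\Span{y,\eta}$, since $z^s=y^a\eta$ by
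\eqref{eq!inv}.

Let $y_0=y,y_1,\dots,y_l=\eta$ be the minimal generators of the semigroup
$\Span{y,\eta}\cap\M$, in order. As for any plane cone, consecutive
generators form a basis of the lattice, and $y_{j-1}y_{j+1}=y_j^{b_j}$ with
$b_j\ge2$ (\cite{F}, 2.6).

\begin{prop} \label{p!right}
For each $0<j<l$ there are integers $0<i<k$ and $\gamma,\delta>0$ with
$\gamma+\delta=d_{i+1}$ such that
\begin{equation} \label{eq!xy}
x_iy_j=Px_{i+1}^\gamma=Qx_{i-1}^\delta \quad\hbox{in $\M$.}
\end{equation}
Here $P\ne1$ is a monomial in $A,B$ and $Q\ne1$ is a monomial in $L,M$, both
with exponents $\ge0$.
\end{prop}

\begin{pf}
The half-plane $p\le0$ is the union of the basic cones $\Span{v_n,v_{n+1}}$
for $1\le n\le k$, followed by $\Span{\bar\eta,\bar y}$. As $\bar y_j$ is
interior to the last cone,
\begin{equation} \label{eq!pos}
\det(v_n,\bar y_j)\ge1 \quad\hbox{for $1\le n\le k+1$.}
\end{equation}
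Let $t=\bar y_j-\bar y_{j-1}$, so that $\det(t,\bar y_j)=1$. The first
coordinates of $\bar y_0,\bar y_1,\dots$ start $0,-1$ and decrease strictly,
because all the tags $b_j$ are $\ge2$. So $t$ lies in $p<0$. It is not in
$\Span{\bar\eta,\bar y}$, because $y_j$ is a minimal generator. Hence $t$ is
a nonnegative integral combination of $v_1,\dots,v_{k+1}$, and
\eqref{eq!pos} forces it to be one of them. It is neither $v_1$ nor
$v_{k+1}$, so $t=v_{i+1}$ with $0<i<k$.

Set $\gamma=\det(v_i,\bar y_j)$ and $\delta=\det(v_{i+2},\bar y_j)$. These are
positive with sum $d_{i+1}$, and $\bar y_j=\gamma v_{i+1}-v_i$. Thus
$P=x_iy_j/x_{i+1}^\gamma$ is a Laurent monomial in $A,B$.

Let $u_n\in\Lambda_y$ be the monomial of class $v_n$, so that
$y_j=u_{i+1}^\gamma/u_i$. We have $u_n\equiv1/x_{n-2}$ modulo Laurent
monomials in $L,M$. Indeed, this holds for $u_0=1/z$ and $u_1=1/y$, and the
two sides satisfy the same recurrence. Therefore
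$y_j\equiv x_{i-2}/x_{i-1}^\gamma=x_{i-1}^\delta/x_i$, and
$Q=x_iy_j/x_{i-1}^\delta$ is a Laurent monomial in $L,M$.

Now $x_iy_j$ lies in both $\sigma_{AB}$ and $\sigma_{LM}$, while
$x_{i+1}^\gamma,x_{i-1}^\delta\in\Sigma$. So $P,Q$ have exponents $\ge0$ by
Lemma~\ref{l!free}. Neither is 1, since $y_j\notin\Lambda_x$.
\end{pf}

\section{Proof of Theorem~\ref{th!main}} \label{s!pf}

\subsection{Set-up}

Let $R^\pm=R[1/ABLM]$. Since $A,B,L,M$ are independent in $\M$, we can view a
Laurent monomial in them, such as $c_i$, as an element of $R^\pm$. Let
$K=\C(A,B,L,M,X_0,X_1)$ be the rational function field in six variables,
with $\T$ acting by the weights $A,B,L,M,x_0,x_1$. Define $X_i\in K$ for all
$i\in\Z$ by
\begin{equation} \label{eq!ex}
X_{i-1}X_{i+1}=X_i^{d_i}+c_i.
\end{equation}
By induction, any two consecutive $X_i$ generate $K$ over $\C(A,B,L,M)$, so
none is zero, and $X_i$ is an eigenfunction of weight $x_i$. Put
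\[
Y_0=LX_{-1},\qquad Z=L^eMX_{-2},\qquad Y_l=AX_{k+1}.
\]
The cases $i=0,-1$ of \eqref{eq!ex} then read
\begin{equation} \label{eq!bot}
X_1Y_0=LX_0^d+A^bB^s,\qquad X_0Z=MY_0^e+A^rB^a.
\end{equation}
For $0<j<l$, take the data of Proposition~\ref{p!right} and put
\begin{equation} \label{eq!Y}
Y_j=\frac{PX_{i+1}^\gamma+QX_{i-1}^\delta}{X_i}\,.
\end{equation}

We use three subrings of $K$:
\begin{align*}
\sA&=R^\pm[X_i\mid i\in\Z],\\
\sR_{AB}&=R[X_0,X_1] \hbox{ localised at the prime ideal $(L,M)$,}\\
\sR_{LM}&=R[X_{k-1},X_k] \hbox{ localised at the prime ideal $(A,B)$.}
\end{align*}
The coordinate ring of $V_{ABLM}$ will be
\[
\Oh=\sA\cap\sR_{AB}\cap\sR_{LM}.
\]

Let $E$ be the field of fractions of $\C[\M]$. As $A,B,x_0,x_1$ is a basis
of $\M$, we can identify the residue field of $\sR_{AB}$ with $E$. The
residue map $\rho_{AB}\colon\sR_{AB}\to E$ kills $L,M$, fixes $A,B$, and
takes $X_0,X_1$ to $x_0,x_1$. Likewise $\rho_{LM}\colon\sR_{LM}\to E$ kills
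$A,B$, fixes $L,M$, and takes $X_{k-1},X_k$ to $x_{k-1},x_k$.

A {\em lift} of $m\in\M$ is an eigenfunction $F\in\Oh$ of weight $m$ with
\[
\rho_{AB}(F)=\rho_{LM}(F)=m.
\]
A product of lifts is a lift of the product. We show that suitable lifts of
the monomials of $T$ form an $R$-basis of $\Oh$.

\subsection{Two lemmas}

\begin{lem}[Exact division] \label{l!div}
Any four consecutive $X_i$ generate $\sA$ over $R^\pm$, and every $Y_j$ lies
in $\sA$.
\end{lem}

\begin{pf}
Write $\sA_i=R^\pm[X_{i-1},X_i,X_{i+1},X_{i+2}]$. Consider any expression
$W=(PX_{i+1}^\gamma+QX_{i-1}^\delta)/X_i$, where $P,Q$ are Laurent monomials
in $A,B,L,M$ and
\[
\gamma,\delta\ge0,\qquad \gamma+\delta=d_{i+1},\qquad
Px_{i+1}^\gamma=Qx_{i-1}^\delta.
\]
Multiplying the last equation by $x_{i+1}^\delta$ gives
$Pc_{i+1}=Qc_i^\delta$. Modulo $X_i\sA_i$, we have $X_{i-1}X_{i+1}\equiv c_i$
and $X_{i+1}^{d_{i+1}}\equiv-c_{i+1}$. So $X_{i+1}$ is a unit in the
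quotient, and
\[
X_{i+1}^\delta\bigl(PX_{i+1}^\gamma+QX_{i-1}^\delta\bigr)
\equiv-Pc_{i+1}+Qc_i^\delta=0.
\]
Hence $W\in\sA_i$. Reflecting the indices about $i$ gives $W\in\sA_{i-1}$.

By \eqref{eq!ex}, $X_{i-2}$ and $X_{i+2}$ are expressions of this form, with
$\gamma=0$ and $\delta=0$ respectively. So $\sA_{i-1}=\sA_i$ for every $i$,
and all these rings equal $\sA$. The functions \eqref{eq!Y} are also of this
form, and $Y_0,Y_l\in\sA$ by definition.
\end{pf}

\begin{lem}[No poles] \label{l!pole}
Let $F_1,\dots,F_n$ be lifts of monomials $m_1,\dots,m_n$ with distinct
classes in $\Mbar$. Then they are linearly independent over $R^\pm$. If
$f_i\in R^\pm$ and $\sum f_iF_i\in\sR_{AB}$, no $f_i$ involves a negative
power of $L$ or $M$. The same holds with the pairs $A,B$ and $L,M$ exchanged.
\end{lem}

\begin{pf}
Expansion in powers of $L,M$ embeds $\sR_{AB}$ in the power series ring in
$L,M$ over $\C(A,B,X_0,X_1)\cong E$. The constant term of $F_i$ is $m_i$.

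Suppose that the $f_i$ are not all zero. Let $(\lambda,\mu)$ be the
lexicographically least exponent of $L,M$ occurring in any of them, and let
$g_i\in\C[A^{\pm1},B^{\pm1}]$ be the coefficient of $L^\lambda M^\mu$ in
$f_i$. The coefficient of $L^\lambda M^\mu$ in $\sum f_iF_i$ is
$\sum g_im_i$, which is nonzero because the classes are distinct. So
$\sum f_iF_i\ne0$. If this sum lies in $\sR_{AB}$ then $\lambda\ge0$, so no
negative power of $L$ occurs. The same argument applies to $M$, and the last
statement follows by top-bottom symmetry.
\end{pf}

\subsection{The basis}

\step1 {\em The functions $X_0,\dots,X_k$, $Y_0,\dots,Y_l$ and $Z$ are lifts
of $x_0,\dots,x_k$, $y_0,\dots,y_l$ and $z$.}

They have the stated weights, and lie in $\sA$ by Lemma~\ref{l!div}. By
Corollary~\ref{c!c}, $\rho_{AB}(c_i)=0$ for $1\le i\le k$. Comparing
\eqref{eq!ex} with \eqref{eq!tag} shows inductively that, for
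$0\le i\le k+1$, the function $X_i$ is a unit of $\sR_{AB}$ with residue
$x_i$. In the same way, for $-1\le i\le k$, it is a unit of $\sR_{LM}$ with
residue $x_i$.

It follows that $Y_0\in\sR_{LM}$ with residue $Lx_{-1}=y$. By \eqref{eq!bot},
also $Y_0\in\sR_{AB}$ with residue $A^bB^s/x_1=y$. The case of $Y_l$ is
symmetric. Now \eqref{eq!bot} and \eqref{eq!Y} show that $Z$ and the other
$Y_j$ lie in both local rings. Each residue map kills one of the two terms
of the numerator, and leaves $z$ or $y_j$ by \eqref{eq!z} or \eqref{eq!xy}.

\step2 {\em There are lifts $\theta_m$ of the $m\in\Sigma$, each a monomial
in the functions of Step~1, that form a basis of $\sA$ over $R^\pm$.}

For $v=(p,q)\in\Mbar$, put
\[
N_v=X_0^{\max(p,0)}\,Z^{\max(-p,0)}\,X_1^{\max(q,0)}\,Y_0^{\max(-q,0)}.
\]
This is a lift of a monomial of class $v$. The $N_v$ span $\sA$ over $R^\pm$.
Indeed, $\sA=R^\pm[Z,Y_0,X_0,X_1]$ by Lemma~\ref{l!div}, and we can remove a
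factor $X_1Y_0$ or $X_0Z$ from any monomial using \eqref{eq!bot}, lowering
its total degree in $X_1,Z$.

Let $m\in\Sigma$ be the monomial of class $v$. Each of the pairs $x,x_1$ and
$x,y$ and $y,z$ lies in one cone of $T$. So if $v$ is outside the open
quadrant $p<0<q$, then $N_v$ lifts $m$, and we set $\theta_m=N_v$. If $v$ is
inside the quadrant, write $m$ as a product of $x_0,\dots,x_k,y_0,\dots,y_l$,
and let $\theta_m$ be the corresponding product of the $X_i$ and $Y_j$.

The $\theta_m$ are independent by Lemma~\ref{l!pole}. It remains to show
that their span contains $N_v$ when $p<0<q$, which we do by induction on the
positive integer $q-p$. Write
\[
\theta_m=\sum_w f_wN_w \quad\hbox{with $f_w\in R^\pm$,}
\]
keeping only the terms of weight $m$. Each nonzero $f_w$ is then a constant
times a single Laurent monomial $A^\alpha B^\beta L^\lambda M^\mu$, and
\[
w=v+(\lambda d,-\mu e)
\]
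by \eqref{eq!LMbar}. Lemma~\ref{l!pole} gives $\lambda,\mu\ge0$. So each
$w\ne v$ that occurs is either outside the quadrant, or inside it with a
smaller value of $q-p$. In both cases $N_w$ is in the span. The term $w=v$
does occur, since otherwise $\rho_{AB}(\theta_m)=0$. Its coefficient is a
unit of $R^\pm$, so $N_v$ is in the span too.

\step3 {\em Conclusion.}

By Lemma~\ref{l!free}, the elements of $\Sigma$ are distinct modulo $A,B$,
and also modulo $L,M$. Expand an element of $\Oh$ in the basis $\theta_m$,
and apply Lemma~\ref{l!pole} at both ends. The coefficients involve no
negative power of $L,M,A$ or $B$. Therefore
\begin{equation} \label{eq!O}
\Oh=\bigoplus_{m\in\Sigma}R\,\theta_m.
\end{equation}
In particular, $\Oh$ is generated over $R$ by the finitely many
eigenfunctions of Step~1. It is a domain with field of fractions $K$. So
$V_{ABLM}=\Spec\Oh$ is an irreducible affine 6-fold with a $\T$-action. The
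sequence $A,B,L,M$ is regular because $\Oh$ is free over $R$.

The ring homomorphism $\rho_{AB}$ is given on $\Oh$ by
\[
\sum f_m(A,B,L,M)\,\theta_m\ \longmapsto\ \sum f_m(A,B,0,0)\,m.
\]
It preserves weights. By Lemma~\ref{l!free}, its image is $\C[V_{AB}]$ and
its kernel is $(L,M)\Oh$. In the same way, $\rho_{LM}$ identifies
$\Oh/(A,B)$ with $\C[V_{LM}]$. The two resulting isomorphisms
$\Oh/(A,B,L,M)\to\C[T]$ agree, since both take $\theta_m$ to $m$.

Only the Gorenstein property remains. Let $\deg\colon\M\to\Q$ be the
homomorphism taking the value 1 on $A,B,L,M$. It is positive on
$x,y,\xi,\eta$ by \eqref{eq!cor}, so $\Oh$ is positively graded. Hence $\Oh$
is Gorenstein if its regular section $\C[V_{AB}]$ is. By the theorem of
Danilov and Stanley, the canonical module of a normal affine toric variety
is the ideal of interior monomials (\cite{BH}, Theorem~6.3.5). In the
notation of Lemma~\ref{l!free}, the interior of $\sigma_{AB}$ is
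$\{\alpha,\beta>0\}$, so this ideal is generated by $AB$. \hfill Q.E.D.

\section{Final remarks} \label{s!fin}

The theorem, the plane fan, the 2-step recurrence \eqref{eq!tag} and the use
of $A,B,L,M$ as a rational basis of weights all come from Brown and Reid
\cite{BR1}. They obtain the recurrence by a descent on pairs of matrices,
where we use a reduction argument of classical type for a binary quadratic
form. Trinomials of the shapes \eqref{eq!ex} and \eqref{eq!Y} occur among
their Pfaffians. For the diptych of \cite{BR1},~1.2, our formulas give
\begin{gather*}
X_0X_2=X_1^2+AB^2M,\qquad X_1X_3=X_2^4+BLM^4,\\
X_1Y_j=A^{4-j}B^{7-2j}X_2^j+LM^jX_0^{4-j} \quad\hbox{for $j=0,\dots,3$,}
\end{gather*}
in agreement with their equations. Their proof adjoins the generators one at
a time, and most of its effort goes into showing that each intermediate
variety contains the next unprojection divisor. The order of adjunction
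changes when $d$ or $e=1$, and the weight estimates fail when $d=e=2$. Here
there are no intermediate varieties, and neither difficulty arises.

The recurrence \eqref{eq!ex} is a form of Mori's division algorithm
\cite{Mo}. Hacking, Tevelev and Urz\'ua \cite{HTU} recognised that algorithm
as mutation in a rank~2 cluster algebra in the sense of Fomin and Zelevinsky
\cite{FZ}. The closest predecessor of this paper is Ducat's treatment
\cite{D} of diptych varieties by cluster algebras, without unprojection. Its
text was not available to us, so we cannot compare the two arguments line by
line, and we claim no priority over it for individual formulas.

Several devices in Section~\ref{s!pf} are borrowed from cluster theory.
Generation by four consecutive variables and the standard monomials $N_v$ are
the rank~2 case of results of Berenstein, Fomin and Zelevinsky \cite{BFZ}.
Lifts are analogues of the pointed elements of Lee, Li and Zelevinsky
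\cite{LLZ}, and Step~2 is a triangularity argument of the kind used for
their greedy basis. Prescribing leading terms in just two clusters appears in
Qin \cite{Q}.

The shape of \eqref{eq!O}, with one basis element for each monomial of the
tent, is that of the theta functions of Gross, Hacking and Keel \cite{GHK}.
Theta functions and greedy elements are canonical, and behave well in every
cluster; their construction needs scattering diagrams or the combinatorics of
Dyck paths. Our $\theta_m$ are not canonical. The saving comes from
Lemma~\ref{l!pole}, which asks for the correct leading term only at the two
ends, and the two-term formula \eqref{eq!Y} supplies one term for each.

\end{document}
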